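# The exceptional energies of Dirac singular waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Hoskins, Quinn and Rachh proved that their integral equation for the Dirac equation with a mass jump across a curve is uniquely solvable outside a locally finite set of energies. We determine this set. It consists exactly of the eigenvalues embedded in the edge spectrum. It is finite in the whole gap, with a bound independent of the mass, and it is empty for large mass. Conversely, every finite symmetric subset of the gap that avoids zero occurs, with arbitrary symmetric multiplicities, for some smooth interface that is straight outside a compact set.

## 1. Setting and results

Let $\gamma:\mathbb R\to\mathbb R^2$ be a $C^2$ arclength parametrization of a curve $\Gamma$. Write $\gamma'=(\cos\theta,\sin\theta)$, $\hat n=(-\sin\theta,\cos\theta)$ and $\kappa=\theta'$. Call $\Gamma$ *admissible* if
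$$|\gamma(t)-\gamma(s)|\ge c|t-s|,\qquad |\kappa(t)|\le\kappa_0(1+|t|)^{-\beta}\tag{1}$$
for some $c,\kappa_0>0$ and $\beta>3/2$. The curves of [1] are admissible: they are smooth, and $\kappa$ and all its derivatives decay exponentially.

Let $\Omega_1,\Omega_2$ be the two sides of $\Gamma$, with $\hat n$ pointing into $\Omega_2$. For $m\ne0$, the operator
$$H=-i\sigma\cdot\nabla+m(1_{\Omega_2}-1_{\Omega_1})\sigma_3,\qquad\sigma=(\sigma_1,\sigma_2),$$
is self-adjoint with domain $H^1(\mathbb R^2;\mathbb C^2)$. For $|E|<|m|$ put
$$d(E)=\dim\ker(H-E),\qquad\omega=\sqrt{m^2-E^2}.$$

For $0<|E|<|m|$, the paper [1] studies $(H-E)u=f$ with the radiation conditions
$$\lim_{t\to\pm\infty}(\pm\partial_t-iE)\,u(\gamma(t)+r\hat n(t))=0\quad(r\neq0),\qquad\lim_{\operatorname{dist}(x,\Gamma)\to\infty}u(x)=0.\tag{2}$$
It constructs solutions by inverting the integral operator $\mathcal{LP}$, where
$$\mathcal L=1+2m\sigma_3V^*\mathcal S_\omega V,\qquad \mathcal P\rho(t)=\rho(t)+\frac{m^2}{E}\,\mathrm M\int e^{iE|t-s|}\rho(s)\,ds,$$
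$$S_\omega\mu(x)=\frac1{2\pi}\int K_0(\omega|x-\gamma(s)|)\mu(s)\,ds,\qquad\mathcal S_\omega\mu=(S_\omega\mu)\circ\gamma,\qquad V=\frac1{\sqrt2}\begin{pmatrix}1&e^{-i\theta}\\e^{i\theta}&-1\end{pmatrix}.$$
Here $\mathrm M=\operatorname{diag}(0,1)$ if $m>0$ and $\mathrm M=\operatorname{diag}(1,0)$ if $m<0$. Call $E$ *exceptional* if $\mathcal{LP}$ is not invertible.

### Previous results

Let $L^2_\alpha=e^{-\alpha|t|}L^2(\mathbb R;\mathbb C^2)$. The main theorem of [1] says that, for each $\varepsilon>0$ and small $\alpha>0$, the operator $\mathcal{LP}$ is invertible on $L^2_\alpha$ for all but finitely many $E$ with $\varepsilon\le|E|\le|m|-\varepsilon$. A second theorem gives invertibility along each fixed ray $(m,E)=\lambda(m_0,E_0)$, for all but finitely many $\lambda\ge1$. Uniqueness under (2) is left open. Section 4 of [1] suggests, on numerical grounds, that Dirac waves cannot be trapped and that exceptional energies might not exist.

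Chen and Bal [2] proved discreteness of the point spectrum for perturbations of a straight, unbounded domain wall. Drouot [3] treats bent walls with general transverse profiles that are straight outside a ball. He continues the resolvent meromorphically and constructs reflectionless edge states, again outside a locally finite set of energies. Holzmann, Lotoreichik and Vogel [4] proved finiteness of the discrete, non-embedded, spectrum for a different model, a $\delta$-shell on a curve with straight ends.

To my knowledge, it was not known whether exceptional energies can accumulate at the ends of the gap, or whether they exist at all.

### New results

**Theorem 1.** Let $\Gamma$ be admissible and $m\ne0$.

**(a)** We have $d(-E)=d(E)$, $d(0)=0$, and $\sum_{|E|<|m|}d(E)\le N_0$, where $N_0<\infty$ depends only on $c,\kappa_0,\beta$.

**(b)** There is $m_0=m_0(c,\kappa_0)$ such that $d\equiv0$ on $(-|m|,|m|)$ whenever $|m|\ge m_0$.

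**(c)** For every $0<|E|<|m|$, the operator $\mathcal{LP}$ is Fredholm of index zero on $(1+|t|)^{-1}L^2(\mathbb R;\mathbb C^2)$, and $\dim\ker\mathcal{LP}=2d(E)$. If $\kappa=O(e^{-\eta|t|})$, the same holds on $L^2_\alpha$ for $0<\alpha<\min(\eta,c\omega/4)$.

**(d)** For $0<|E|<|m|$, the bounded $H^1_{\rm loc}$ solutions of $(H-E)u=0$ satisfying (2) are exactly the elements of $\ker(H-E)$. If $d(E)>0$, then for some $f\in C_c^\infty(\mathbb R^2\setminus\Gamma)$ the equation $(H-E)u=f$ has no bounded solution.

**Theorem 2.** Let $m\neq0$. Every even, finitely supported function $(-|m|,|m|)\to\{0,1,2,\dots\}$ that vanishes at $0$ equals $d$ for some $C^\infty$ simple curve that coincides with a straight line outside a compact set.

Thus the main theorem of [1] holds with $\varepsilon$ removed, with a bound uniform in $m$, and for a larger class of curves. The result is optimal: **the possible exceptional sets are exactly the finite symmetric subsets of $(-|m|,|m|)\setminus\{0\}$.** By (d), the Dirac problem itself is ill-posed at these energies, so no reformulation removes them. We do not treat the two-interface or unequal-mass equations of [1].

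Several ideas are borrowed. The edge-mode decomposition for a straight wall is standard; see [3]. Theorem 2 combines the Friedrich–Wintgen mechanism [5] with Colin de Verdière's use of transversality to stabilize multiple eigenvalues [6]. Rigorous constructions of embedded eigenvalues in scalar waveguides include [7, 8]. Lemma 3 uses the primitive of the square of a spinor, a device from the Ising model; see [9].

## 2. Preliminaries

We take $m>0$. For $m<0$, the statements about $H$ follow by reversing the orientation of $\Gamma$, and in Section 4 the two components of a density exchange roles.

Write $\ell$ for the original mass and rescale so that $m=1$. The constant $c$ is unchanged, and
$$|\kappa(s)|\le\kappa_0\ell^{\beta-1}(\ell+|s|)^{-\beta}\le\frac{\kappa_0}{\ell+|s|}.\tag{3}$$
The norms of $L^2(\mathbb R^2)$, $L^2(\Gamma)$ and $L^p(\mathbb R)$ are written $\|\cdot\|$, $\|\cdot\|_\Gamma$ and $\|\cdot\|_p$.

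If $\gamma(t)$ is a point of $\Gamma$ nearest to $x$, then $|x-\gamma(s)|\ge c|t-s|/2$. Hence $S_\omega\mu$ is bounded and continuous for $\mu\in L^2+L^\infty$. It is the unique tempered solution of $(-\Delta+\omega^2)u=\mu\delta_\Gamma$.

Comparison with the kernel $K_0(c\omega|t-s|)/2\pi$ gives $\|\mathcal S_\omega\|_{L^2\to L^2}\le1/(2c\omega)$. Therefore $S_\omega$ maps $L^2$ to $H^1$, and by duality
$$\|u\|_\Gamma^2\le\frac{\|\nabla u\|^2+\omega^2\|u\|^2}{2c\omega}\qquad\text{for all }u\in H^1,\ \omega>0.\tag{4}$$

Since $-i(\sigma\cdot\hat n)\sigma_3=\sigma\cdot\gamma'$, integration by parts gives
$$q(u):=\|Hu\|^2-\|u\|^2=\|\nabla u\|^2+2\int_\Gamma u^*(\sigma\cdot\gamma')u\,ds.\tag{5}$$

For real $M\in L^\infty(\mathbb R^2)$, put $H_M=-i\sigma\cdot\nabla+M\sigma_3$.

**Lemma 3.** We have $\dim\ker(H_M-E)=\dim\ker(H_M+E)$ and $\ker H_M=0$.

*Proof.* The antilinear involution $u\mapsto\sigma_1\bar u$ anticommutes with $H_M$. This proves the first claim. It also shows that $\ker H_M$ is spanned by vectors $(w,\bar w)$, for which $(\partial_1+i\partial_2)w=iM\bar w$.

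Then $(\partial_1+i\partial_2)w^2=2iM|w|^2$. The real part shows that $(\operatorname{Im}w^2,\operatorname{Re}w^2)=\nabla\Psi$ for a real function $\Psi$. The imaginary part gives $\Delta\Psi=2M|\nabla\Psi|$.

Since $w\in L^p$ for $2\le p<\infty$, we have $\Psi\in W^{2,p}_{\rm loc}$ for these $p$. The equation has the form $\Delta\Psi=B\cdot\nabla\Psi$ with $B$ bounded, so the maximum principle gives, for almost every $\rho$,
$$\operatorname{osc}_{|x|\le\rho}\Psi\le\int_{|x|=\rho}|w|^2.$$
The left side is nondecreasing in $\rho$ and the right side is integrable. Hence $\Psi$ is constant and $w=0$. ∎

## 3. Counting eigenvalues

### 3.1 The edge amplitude

Put $w(s)=\delta(\ell+|s|)$, where $\delta>0$ satisfies $\delta\le c/4$, $\kappa_0\delta\le1/10$ and $2\kappa_0\delta(1+2/c)<1$. On the tube $|y|<w(s)$ we use coordinates $x=\gamma(s)+y\hat n(s)$. Their Jacobian is $g=1-\kappa y\in[0.9,1.1]$.

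These coordinates are injective. Suppose $(s,y)$ and $(s',y')$ give the same point $x$, with $|s'|\le|s|$, and put $\Lambda=\ell+|s|$. Then $|s-s'|\le2\delta\Lambda/c\le\Lambda/2$. The function $t\mapsto(\gamma(t)-x)\cdot\gamma'(t)$ vanishes at $s$ and $s'$. Between them its derivative is at least $1-(2\kappa_0/\Lambda)\,\delta\Lambda(1+2/c)>0$. So $s=s'$ and $y=y'$. In particular, the mass in the tube is $\operatorname{sgn}y$.

Let $e_\pm=(e^{-i\theta/2},\pm e^{i\theta/2})^T/\sqrt2$, so that $(\sigma\cdot\gamma')e_\pm=\pm e_\pm$. For $u=u_+e_++u_-e_-$, direct computation gives
$$(Hu)_\pm=\mp\frac ig\,\partial_su_\pm\pm\Big(\partial_y-\frac\kappa{2g}\Big)u_\mp+\operatorname{sgn}(y)\,u_\mp.\tag{6}$$

For $u\in H^1$ define
$$\phi(s,y)=\max\big(e^{-|y|}-e^{-w(s)},0\big),\qquad a[u](s)=\int\phi\,u_-\,dy,\qquad k(s)=|\kappa(s)|+e^{-w(s)/2},$$
$$\nu[u](s)^2=|u(s,0)|^2+\int_{|y|<w}|\partial_yu|^2dy,\qquad N(u)^2=\|\nabla u\|^2+\|u\|_\Gamma^2.$$
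Then $a[u]\in H^1(\mathbb R)$, and
$$|u(s,y)|\le(1+|y|^{1/2})\,\nu[u](s),\qquad\|\nu[u]\|_2\le2N(u).\tag{7}$$
The norm $N$ does not contain $\|u\|$. This is what makes the estimates below uniform as $|E|\to1$.

**Lemma 4.** If $I\subset\{s:w(s)\ge5\}$ is measurable and $u\in H^1$, then
$$N(u)^2-6q(u)\le28\|a[u]\|_{L^2(I)}^2+14\|u\circ\gamma\|_{L^2(\mathbb R\setminus I)}^2.\tag{8}$$

*Proof.* Fix $s\in I$ and put $P^2=\int_{|y|<w}|\partial_yu|^2dy$. We have
$$a[u]-u_-(s,0)\int\phi\,dy=\int\operatorname{sgn}(y)\Big(\int_{|y|}^{w}\phi\Big)\partial_yu_-\,dy.$$
The inner integral is at most $e^{-|y|}$, and $\int\phi\,dy=2(1-(1+w)e^{-w})\ge1.9$. Thus $1.9\,|u_-(s,0)|\le|a[u]|+P$, which implies $2|u_-(s,0)|^2\le\frac23P^2+4|a[u]|^2$.

Put $B=4\|a[u]\|^2_{L^2(I)}+2\|u\circ\gamma\|^2_{L^2(\mathbb R\setminus I)}$. Since $g\ge0.9$, we get $2\|u_-\|_\Gamma^2\le\frac34\|\nabla u\|^2+B$. By (5),
$$q(u)+B\ge\tfrac14\|\nabla u\|^2+2\|u_+\|_\Gamma^2.$$
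Hence $N(u)^2\le\frac{11}8\|\nabla u\|^2+\|u_+\|^2_\Gamma+\frac12B\le6q(u)+7B$. ∎

Next, multiply the lower equation in (6) by $g\phi$ and integrate by parts in $y$. In the tube, $\phi_y+\operatorname{sgn}(y)\phi=-\operatorname{sgn}(y)e^{-w}$ and $\phi_s=w'e^{-w}$. We obtain the transport identity
$$i\,a[u]'-a[Hu]=r[u],\tag{9}$$
$$r[u]=-\kappa\int y\phi\,(Hu)_-\,dy+\frac\kappa2\int\phi\,u_+\,dy+e^{-w}\int_{|y|<w}\big(iw'u_-+g\operatorname{sgn}(y)u_+\big)dy.$$
If $u,Hu\in H^1$, then (7) gives, with an absolute constant,
$$|r[u]|\le Ck\,(\nu[u]+\nu[Hu]).\tag{10}$$

### 3.2 Proof of Theorem 1(b)

By (3), $\epsilon:=\|k\|_\infty+\|k\|_2$ tends to $0$ as $\ell\to\infty$, at a rate depending only on $c$ and $\kappa_0$. Take $\ell$ so large that $w\ge5$ everywhere and $\epsilon$ is small. The constants in this proof are absolute.

Let $Hu=Eu$ with $|E|<1$, and write $a=a[u]$, $r=r[u]$. Put $z=a\phi e_-\in H^1$, extended by zero outside the tube, and $v=u-z$.

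Substitute $Hu=Eu$ and $u=z+v$ in the formula for $r$. The function $z$ contributes nothing to the first two terms, because $\int y\phi^2dy=0$ and $z_+=0$. Hence
$$|ia'-Ea|=|r|\le Ck\,\nu[v]+Ck^2|a|.$$
Since $a$ vanishes at infinity, $\|a\|_\infty\le\|r\|_1\le C\epsilon N(v)+C\epsilon^2\|a\|_\infty$. For small $\epsilon$ it follows that
$$\|a\|_\infty+\|ka\|_2+\|r\|_2\le C\epsilon N(v).\tag{11}$$

By (6), the components of $F=(H-E)z$ are
$$F_-=g^{-1}(r\phi+E\kappa ya\phi+ia\phi_s),\qquad F_+=a\Big(\phi_y+\operatorname{sgn}(y)\phi-\frac{\kappa\phi}{2g}\Big).$$
So $|F|\le C(|r|+k|a|)e^{-|y|/2}$ in the tube, and $F=0$ outside it. Since $Hv=Ev-F$, estimates (7) and (11) give
$$q(v)\le\|F\|^2+2|\langle v,F\rangle|\le C\epsilon N(v)^2.$$
Also $|a[v]|=|a|\,(1-\int\phi^2dy)\le Ck|a|$. Lemma 4 with $I=\mathbb R$ now yields $N(v)^2\le C\epsilon N(v)^2$. For small $\epsilon$ this forces $v=0$. Then $a=0$ by (11), and $u=0$. ∎

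### 3.3 Proof of Theorem 1(a)

By Lemma 3 and part (b), it suffices to count eigenvalues in $(0,1)$ when $\ell\le m_0$. Constants now depend only on $c,\kappa_0,\beta$. By (3), $k(s)\le C|s|^{-\beta}$.

Let $\mathcal X$ be the span of finitely many eigenfunctions with eigenvalues in $(0,1)$. For $v\in\mathcal X$ we have $\|\nabla v\|\le2\|v\|$, so $N(v)\le C\|v\|$ by (4).

Fix $u\in\mathcal X$. Put $p^2=-q(u)=\langle u,(1-H^2)u\rangle\ge0$ and $u_t=e^{-itH}u$. The inequalities $|e^{ix}-1|^2\le2|x|$ and $1-E\le1-E^2$ give
$$\|e^{it}u_t-u\|\le\sqrt{2|t|}\,p,\qquad\|Hu_t-u_t\|\le p.$$
Consequently
$$N(u_t)+N(Hu_t)\le C(1+|t|^{1/2})(N(u)+p).\tag{12}$$

By (9),
$$\frac d{dt}\,a[u_t](s-t)=i\,r[u_t](s-t).$$
Integrate over $t>0$ when $s\le-L$, and over $t<0$ when $s\ge L$. The boundary terms at infinity vanish in $L^2$, since the functions $a[u_t]$ lie in a compact subset of $L^2(\mathbb R)$. Minkowski's inequality, (10) and (12) give
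$$\|a[u]\|_{L^2(|s|\ge L)}\le C(N(u)+p)\int_0^\infty(L+t)^{-\beta}(1+t^{1/2})\,dt.$$
As $\beta>3/2$, the integral tends to $0$ as $L\to\infty$. Fix $L\ge5/\delta$, depending only on $c,\kappa_0,\beta$, so that $28\|a[u]\|^2_{L^2(|s|\ge L)}\le\frac12(N(u)^2+6p^2)$. Lemma 4 then gives
$$N(u)^2\le28\|u\circ\gamma\|^2_{L^2(-L,L)}\qquad(u\in\mathcal X).\tag{13}$$

Let $B$ be the disc of radius $L+1$ about $\gamma(0)$, and put $\omega_*=60/c$. Let $\chi$ be a cutoff supported in $\bar B$, equal to $1$ on $\gamma([-L,L])$, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. Applying (4) to $\chi u$ gives
$$\|u\circ\gamma\|^2_{L^2(-L,L)}\le\tfrac1{120}\big(2\|\nabla u\|^2+(2+\omega_*^2)\|u\|^2_{L^2(B)}\big).$$
Let $n_0$ be the number of eigenvalues below $2+\omega_*^2$ of the Neumann Laplacian on $L^2(B;\mathbb C^2)$. If $u\in\mathcal X$ is orthogonal on $B$ to the corresponding eigenfunctions, the right side is at most $\frac1{40}\|\nabla u\|^2$. Then $u=0$ by (13). Thus $\dim\mathcal X\le n_0$, and we may take $N_0=2n_0$. ∎

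## 4. The integral equation and the radiation problem

Fix $0<|E|<1$, and let $\mathcal Y$ be either space in Theorem 1(c). In both cases $\mathcal Y\subset(1+|t|)^{-1}L^2\subset L^1$. Put
$$\mathbf e=(0,1)^T,\qquad\lambda(\xi)=\sqrt{\xi^2+\omega^2},\qquad\mathcal Rf=\frac{e^{iE|\cdot|}}{2iE}*f,\qquad\hat f(\xi)=\int e^{-i\xi t}f(t)\,dt.$$
Then $\mathcal P=1+2i\mathrm M\mathcal R$ and $(\partial_t^2+E^2)\mathcal Rf=f$.

Call $\tau$ *outgoing* if $\tau-c_\pm e^{iE|t|}\mathbf e\in L^2(\mathbb R_\pm)$ for some constants $c_\pm$. For $\pm t>0$,
$$\Big|\mathcal Rf(t)-\frac{\hat f(\pm E)}{2iE}e^{iE|t|}\Big|\le\frac1{|E|}\int_{|s|>|t|}|f(s)|\,ds.\tag{14}$$
By Hardy's inequality, the right side is in $L^2$ when $tf\in L^2$. Thus $\mathcal P\rho$ is outgoing for $\rho\in\mathcal Y$.

**The flat operator.** Let $\mathcal L_0$ be $\mathcal L$ for a straight line. It is a convolution with symbol $1+\sigma_3/\lambda$, and
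$$1-\frac1\lambda=\frac{\xi^2-E^2}{\lambda(\lambda+1)}.$$
Its kernel in $L^2+L^\infty$ is therefore spanned by $e^{\pm iEt}\mathbf e$. In particular, $\mathcal L_0$ is injective on outgoing functions.

The operator $A_0=\mathcal L_0\mathcal P$ has symbol
$$\operatorname{diag}\Big(1+\frac1\lambda,\ \frac{\xi^2-E^2-2i}{\lambda(\lambda+1)}\Big).$$
This symbol and its inverse are bounded and holomorphic for $|\operatorname{Im}\xi|\le\omega/4$. Hence $A_0$ is an isomorphism of $\mathcal Y$.

Let $B_1,B_2$ be the real Fourier multipliers $\lambda/(\lambda+1)$ and $(\lambda+2)/(\lambda+1)$. Multiplying symbols shows that, for $f\in\mathcal Y$, the outgoing solution of $\mathcal L_0\tau=f$ is
$$\mathcal Gf=(B_1f_1,\ B_2f_2-2\mathcal Rf_2).$$

**The perturbation.** Put $\mathcal K=\mathcal L-\mathcal L_0$. The operator $\sigma_3\mathcal K$ has the Hermitian kernel
$$\pi^{-1}\big[K_0(\omega|\gamma(t)-\gamma(s)|)V(t)^*V(s)-K_0(\omega|t-s|)\big].$$
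Let $r=|t-s|$, and let $\Theta$ be the integral of $|\kappa|$ between $s$ and $t$. Then $|V(t)^*V(s)-1|\le\Theta$ and $0\le r-|\gamma(t)-\gamma(s)|\le r\Theta$. So the kernel is bounded by $C\Theta\,(K_0(c\omega r)+rK_1(c\omega r))$.

By (1), $\Theta\le Cr(1+r)^\beta(1+|t|)^{-\beta}$. In the exponential case, $\Theta\le Cre^{\eta'r}e^{-\eta'|t|}$ with $\eta'=\min(\eta,c\omega/4)$. In both cases
$$|\mathcal K(t,s)|\le\varkappa(t)\,e^{-c\omega|t-s|/2}\tag{15}$$
for a scalar function $\varkappa$ of finite $\mathcal Y$-norm.

Thus $\mathcal K:L^2\to\mathcal Y$ is Hilbert–Schmidt. Also $\mathcal K:L^\infty\to\mathcal Y$ is compact, by weak-\* compactness and dominated convergence. Since $\mathcal R:L^1\to L^\infty$ is bounded, $\mathcal{LP}=A_0+\mathcal{KP}$ is Fredholm of index zero.

**Lemma 5.** If $\tau$ is outgoing and $\mathcal L\tau=0$, then $\tau\in L^2$.

*Proof.* Put $f=\mathcal L_0\tau=-\mathcal K\tau\in\mathcal Y$, so that $\tau=\mathcal Gf$. The double integral $\langle\tau,\sigma_3\mathcal K\tau\rangle$ converges absolutely by (15), so it is real. As $B_1$ and $B_2$ are self-adjoint, $\langle f_2,\mathcal Rf_2\rangle$ is real too. But
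$$\operatorname{Im}\langle f_2,\mathcal Rf_2\rangle=-\frac{|\hat f_2(E)|^2+|\hat f_2(-E)|^2}{4E}.$$
So $\hat f_2(\pm E)=0$, and $\tau\in L^2$ by (14). ∎

**Proof of Theorem 1(c).** The map $\mathcal P$ is injective, because $A_0$ is. By Lemma 5 it sends $\ker\mathcal{LP}$ into $L^2\cap\ker\mathcal L$.

It is onto this space. Given $\tau\in L^2\cap\ker\mathcal L$, put $\rho=-A_0^{-1}\mathcal K\tau\in\mathcal Y$. Then $\mathcal P\rho-\tau$ is outgoing and is annihilated by $\mathcal L_0$, so it is zero.

Now put $u=S_\omega(V\tau)$. Since $V\sigma_3V^*=\sigma\cdot\gamma'$, the equation $\mathcal L\tau=0$ is equivalent to
$$(-\Delta+\omega^2)u=-2(\sigma\cdot\gamma')u\,\delta_\Gamma.\tag{16}$$
Conversely, every $H^1$ solution of (16) has this form, with $\tau=-2\sigma_3V^*(u\circ\gamma)\in L^2$. By (5), the $H^1$ solutions of (16) form the space
$$\ker(H^2-E^2)=\ker(H-E)\oplus\ker(H+E).$$
It has dimension $2d(E)$ by Lemma 3. ∎

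**Proof of Theorem 1(d).** An eigenfunction equals $S_\omega\mu$ with $\mu\in L^2$, so it is bounded. By interior estimates for $-\Delta+\omega^2$, it tends to zero together with its gradient as $|x|\to\infty$ at distance bounded below from $\Gamma$. Hence it satisfies (2).

Conversely, let $u$ be a bounded solution satisfying (2). The polarized form of (5) gives (16). So $u=S_\omega(V\tau)$ with $\tau\in L^\infty$ and $\mathcal L\tau=0$. Then $\tau+\mathcal{GK}\tau\in\ker\mathcal L_0$, and therefore
$$\tau-(c_\pm e^{iE|t|}+c_\pm'e^{-iE|t|})\mathbf e\in L^2(\mathbb R_\pm)$$
for some constants $c_\pm,c'_\pm$.

As $t\to\pm\infty$, $V(t)$ tends to a unitary matrix $V_\pm$, and $\gamma(t+\cdot)-\gamma(t)$ tends locally uniformly to a line. We also have
$$\frac1{2\pi}\int K_0\big(\omega\sqrt{r^2+s^2}\big)e^{\pm iEs}ds=\tfrac12e^{-|r|}.$$
Dominated convergence gives
$$u(\gamma(t)+r\hat n(t))=\tfrac12e^{-|r|}\big(c_\pm e^{iE|t|}+c'_\pm e^{-iE|t|}\big)V_\pm\mathbf e+o(1).$$
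By (2), the product of the left side with $e^{-iE|t|}$ has derivative tending to zero. Its increments over intervals of length $\pi/(2|E|)$ therefore tend to zero, which forces $c'_\pm=0$. By Lemma 5, $\tau\in L^2$, so $u\in H^1$.

Finally, suppose $u$ is bounded and $(H-E)u=f\in C_c^\infty$. Let $\psi\in\ker(H-E)$, and let $\chi_\rho=\chi(\cdot/\rho)$, where $\chi\in C_c^\infty$ equals $1$ on the unit disc. Integration by parts gives
$$|\langle\chi_\rho\psi,f\rangle|\le C\sup|u|\;\|\psi\|_{L^2(|x|>\rho)}\to0.$$
So $f\perp\psi$. If $\psi\neq0$, this fails for some $f\in C_c^\infty(\mathbb R^2\setminus\Gamma)$, by density. ∎

## 5. A radial well with prescribed degeneracies

We turn to Theorem 2. Let $0<E_1<\dots<E_J<1$ be the prescribed positive energies, with multiplicities $d_j\ge1$. If there are none, a straight line works, by Theorem 1(b) and scaling.

We first build a well in the bulk for which $E_j$ has multiplicity $d_j+1$. The interface has only one propagating mode, so radiation into it imposes one linear condition and leaves $d_j$ trapped states.

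Put $S_j=\{0,2,\dots,2d_j\}$. Choose $b\in(0,E_1)$ so that the numbers $k_j=\sqrt{E_j^2-b^2}$ are rationally independent. This excludes only countably many $b$. Indeed, a nontrivial integer combination of the $k_j$ is analytic in $b$, and it is not identically zero, since it is singular at the smallest $E_j$ that occurs.

### 5.1 The radial equation

We consider radial masses with $M=1$ for $r>R$, such that $|M|<1$ on $[0,R)$ and $M-b$ is smooth with compact support in $(0,R)$. The essential spectrum of $H_M$ is then disjoint from $(-1,1)$.

*Sector* $n\in\mathbb Z$ consists of the functions $u=(f(r)e^{in\varphi},\,ig(r)e^{i(n+1)\varphi})$. In it, $H_Mu=Eu$ reads
$$f'=\frac nrf-(E+M)g,\qquad g'=-\frac{n+1}rg+(E-M)f.\tag{17}$$
For integers $a\ge0$ and $0<E\le1$, define
$$F_a=F_{a,E}(r)=\sum_{l\ge0}\frac{(b^2-E^2)^l(r/2)^{a+2l}}{l!\,(a+l)!}.$$
Near $r=0$, the regular solution of (17) is $(F_a,(E-b)F_{a+1})$ for $n=a$, and $(-(E+b)F_{a+1},F_a)$ for $n=-a-1$. Its *density* $f^2-g^2$ there is
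$$\varrho_{E,a}=F_a^2-(E-b)^2F_{a+1}^2,\qquad\varrho_{E,-a-1}=-F_a^2+(E+b)^2F_{a+1}^2.\tag{18}$$

**Lemma 6.** For each integer $\nu\ge0$, the functions $F_{a,E}F_{a+\nu,E}$, with $a\ge0$ and $0<E\le1$, are linearly independent on every interval.

*Proof.* Put $\lambda=b^2-E^2$. By the series for a product of Bessel functions [10, §5.4], the coefficient of $(r/2)^{2L+\nu}$ for $L\ge a$ is
$$\frac{(2L+\nu)!}{(L!\,(L+\nu)!)^2}\,\lambda^{L-a}Q_a(L),\qquad Q_a(L)=\frac{L(L-1)\cdots(L-a+1)}{(L+\nu+1)\cdots(L+\nu+a)}.$$
The sequences $\lambda^L$ with distinct $\lambda\neq0$ are linearly independent over the rational functions of $L$, even for large $L$ only. The $Q_a$ are linearly independent, since $Q_0=1$ and each later one has a new pole. So all terms with $\lambda\ne0$ in a linear relation vanish. The terms with $\lambda=0$ are distinct monomials. ∎

For $r>R$, the solutions with square-integrable gradient are those with $g(R)=\Upsilon_n(E)f(R)$, where
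$$\Upsilon_n(E)=\frac{\omega K_{n+1}(\omega R)}{(1+E)K_n(\omega R)}\quad(E<1),\qquad\Upsilon_n(1)=\frac{\max(n,0)}R.$$
At $E=1$ these solutions are the multiples of $(r^n,0)$ for $n\le0$, and of $(r^{-n},nr^{-n-1})$ for $n>0$. The small-argument asymptotics of $K_n$ show that $\Upsilon_n$ is continuous on $(0,1]$.

Let $\mathcal W_{E,n}(M)=g(R)-\Upsilon_n(E)f(R)$, evaluated on the regular solution. Call $(E,n)\in(0,1]\times\mathbb Z$ a *state* of $M$ if $\mathcal W_{E,n}(M)=0$. The states with $E<1$ correspond to eigenvalues, which are simple within each sector.

There are no states with $|n|>R+1$. For $n>R+1$, the ratio $t=g/f$ starts at $0$ and satisfies
$$t'=E-M+(E+M)t^2-\frac{2n+1}{r}\,t.$$
It cannot reach $\pm1$ on $(0,R]$, whereas $\Upsilon_n\ge n/R>1$. For $n<-R-1$, the same argument gives $|f/g|<1$, whereas $0\le\Upsilon_n\le1$.

If $M$ varies in the direction $\zeta$, the variation $(\dot f,\dot g)$ of the regular solution satisfies
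$$\big(r(f\dot g-g\dot f)\big)'=-r\zeta\,(f^2-g^2).\tag{19}$$
Suppose $M=b$ on $(0,r_0)$ and $\zeta\in C_c^\infty(0,r_0)$. At a state, (19) shows that the differential of $\mathcal W_{E,n}$ is a nonzero multiple of $\int\zeta\varrho_{E,n}\,r\,dr$.

### 5.2 Construction of the well

**Proposition 7.** There are $R$ and a radial mass $M_0$ as above with the following properties.

1. The space $\ker(H_{M_0}-E_j)$ has a basis consisting of one function from each sector $n\in S_j$.
2. Every other eigenvalue of $H_{M_0}$ in $(0,1)$ is simple.
3. The equation $H_{M_0}u=u$ has no nonzero solution $u\in H^1_{\rm loc}$ with $\nabla u\in L^2$.

*Proof.* Call the pairs $(E_j,n)$ with $n\in S_j$ *prescribed*. Their densities are linearly independent, by (18) and Lemma 6.

*Step 1: creating the prescribed states.* Take $R>2$, and $M=b+\zeta$ on $r<R$, with $\zeta\in C_c^\infty(1,2)$ small. For a prescribed pair, the regular solution on $2<r<R$ is proportional to $Z^J+t_{j,n}(\zeta)Z^Y$, where
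$$Z^{\mathcal C}=\big(\sqrt{E_j+b}\;\mathcal C_n(k_jr),\ \sqrt{E_j-b}\;\mathcal C_{n+1}(k_jr)\big)$$
and $\mathcal C$ is a Bessel function $J$ or $Y$.

The functions $t_{j,n}$ do not depend on $R$ and vanish at $\zeta=0$. By (19), their differentials there are independent. So $(t_{j,n})$ attains every sufficiently small value at some small $\zeta$.

Write $\mathfrak m(f,g)=g(R)-\Upsilon_n(E_j)f(R)$. The pair is a state if $t_{j,n}(\zeta)=-\mathfrak m(Z^J)/\mathfrak m(Z^Y)$. As $R\to\infty$, we have $\Upsilon_n(E_j)\to\omega/(1+E_j)$. For even $n$, Hankel asymptotics give
$$(-1)^{n/2}\sqrt R\,\big(\mathfrak m(Z^J)+i\,\mathfrak m(Z^Y)\big)=z_je^{ik_jR}+o(1),$$
with $z_j\neq0$ independent of $n$.

By Kronecker's theorem, $z_je^{ik_jR}\to i|z_j|$ for all $j$ along some sequence $R\to\infty$. Along it, all the required values of $t_{j,n}$ tend to zero. So we can fix $R$ for which the class $\mathfrak M$ of masses having all prescribed pairs as states is nonempty.

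*Step 2: removing a state.* Let $M\in\mathfrak M$, and let $(E,n)$ be a state that is not prescribed. If $E\notin\{E_j\}$, we may also select one other state $(E,n')$ to be kept. We claim that the densities of these states and of the prescribed ones are linearly independent.

By Lemma 6 we can treat each energy separately, using the basis $F_a^2$. Two different sectors have nonproportional densities, because $Eb\ne0$. This settles the case $E\notin\{E_j\}$.

At $E=E_j$, every density involves exactly two basis functions, and the prescribed densities involve disjoint pairs. So a combination of prescribed densities can equal $\varrho_{E_j,n}$ only if it is a multiple of a single one. That has just been excluded, and the claim follows.

The corresponding functions $\mathcal W$ thus have independent differentials. By the inverse function theorem, an arbitrarily small perturbation within $\mathfrak M$ destroys $(E,n)$ and keeps $(E,n')$.

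*Step 3: minimization.* Take $M\in\mathfrak M$ with the fewest states at $E=1$. Only finitely many sectors matter, so small perturbations create no new states at $E=1$. By Step 2, $M$ has none.

For any mass without states at $E=1$, continuity of $\mathcal W$ excludes states near $E=1$, also after small perturbations. Zero is not an eigenvalue, by Lemma 3. So there are finitely many states. Under small perturbations their energies move continuously, and no new states appear.

Among the masses in $\mathfrak M$ without states at $E=1$, choose $M_0$ to minimize the number of pairs of distinct states with equal energy. If such a pair contained a state that is not prescribed, Step 2 would split the pair without creating another. This proves properties 1 and 2. Property 3 follows by projecting onto sectors, which preserves the condition $\nabla u\in L^2$. ∎

### 5.3 Nonradiating states

From now on $e_-=(1,-1)^T/\sqrt2$. Put
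$$D=-i\sigma\cdot\nabla+\sigma_3,\qquad W_0=(1-M_0)\sigma_3,\qquad\psi_E(x)=e^{-iEx_1-x_2}e_-.$$
Then $H_{M_0}=D-W_0$ and $(D-E)\psi_E=0$. Define
$$\mathcal Z(E)=\Big\{u\in\ker(H_{M_0}-E):\int\psi_E^*W_0u=0\Big\}.$$

**Lemma 8.** We have $\dim\mathcal Z(E_j)=d_j$, and $\mathcal Z(E)=0$ for every other $E\in[0,1)$.

*Proof.* By Proposition 7 and Lemma 3, it suffices to show that the integral is nonzero for an eigenfunction $u$ in a single sector $n$.

The generating function for the modified Bessel functions $I_n$ gives
$$e^{-iEx_1-x_2}=\sum_n\Big(\frac{i(1-E)}\omega\Big)^nI_n(\omega r)e^{in\varphi}.$$
So the sector-$n$ component of $\psi_E$ is a nonzero multiple of a real, growing solution $(\tilde f,\tilde g)$ of (17) with $M=1$.

Since $W_0u=(D-E)u$, Green's formula on a disc of radius $r>R$ expresses the integral as a nonzero multiple of $r(\tilde fg-\tilde gf)$. This Wronskian is nonzero, because $(f,g)$ is a nonzero decaying solution. ∎

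## 6. Proof of Theorem 2

We replace the well by a fine comb attached to a distant straight wall. We then adjust the comb so that the degeneracies survive exactly.

Put $R_1=R+2$, $Q=[-R_1,R_1]^2$ and, for large $h$, $Q_h=[-R_1,R_1]\times[-h,R_1]$. Let $\mathcal H=H^{1/2}(\mathbb R^2;\mathbb C^2)$, with dual $\mathcal H'$.

### 6.1 The distant wall

Let $H^{(h)}$ be the Dirac operator with mass $\operatorname{sgn}(x_2+h)$. Define the isometry $\mathcal J_ha=a(x_1)e^{-|x_2+h|}e_-$ and the projection $\Pi_h=\mathcal J_h\mathcal J_h^*$.

For a straight line, (8) and (9) hold with $w=\infty$ and $r[u]=0$. Hence $\Pi_h$ commutes with $H^{(h)}$, which acts as $i\partial_1$ on its range. Moreover,
$$\|\nabla v\|^2\le6\big(\|H^{(h)}v\|^2-\|v\|^2\big)\qquad(v\in H^1,\ \Pi_hv=0).\tag{20}$$
In particular, $H^{(h)}-E$ is invertible on $\ker\Pi_h$ for $|E|<1$.

Let $\mathcal E_E$ be convolution with $\frac1{2i}\operatorname{sgn}(t)e^{-iEt}$, a Hermitian fundamental solution of $i\partial_t-E$. Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-R_1,R_1]$, and set
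$$G_h(E)=(H^{(h)}-E)^{-1}(1-\Pi_h)+\mathcal J_h\,\chi\mathcal E_E\chi\,\mathcal J_h^*.$$
This operator is self-adjoint on $L^2$. As a map $L^2\to H^1$ it is bounded and Lipschitz in $E$, uniformly in $h$ and locally uniformly in $E\in(-1,1)$. By duality and interpolation, the same holds for $G_h(E):\mathcal H'\to\mathcal H$.

For $v\in C_c^\infty$ we have $G_h(E)(D-E)v=v+O(e^{-h})$ in $H^1$. The functions $(D-E)v$ are dense in $\mathcal H'$. Therefore, as $h\to\infty$,
$$G_h(E)\to(D-E)^{-1}\quad\text{strongly as maps }\mathcal H'\to\mathcal H.\tag{21}$$

Let $f\in L^2$ be supported in $Q_h$. The equation $(i\partial_t-E)a=\mathcal J_h^*f$ has an $L^2$ solution exactly when $\int\psi_E^*f=0$. That solution is $\mathcal E_E\mathcal J_h^*f$, and it is supported in $[-R_1,R_1]$. Hence
$$u\in H^1,\ (H^{(h)}-E)u=f\quad\Longleftrightarrow\quad u=G_h(E)f\ \text{ and }\int\psi_E^*f=0.\tag{22}$$

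### 6.2 A family of combs

Let $B_R=\{|x|<R\}$. Choose a basis $(u_{j,a})_a$ of $\ker(H_{M_0}-E_j)$ that is orthonormal in $L^2(B_R)$. Let $B_0$ be a disc about the origin on which $M_0=b$.

On $B_0$, the product $u^*\sigma_3\tilde u$ of the regular solutions in sectors $n\ge0$ and $n+\nu$, with $\nu\ge0$, equals
$$e^{i\nu\varphi}\big(F_nF_{n+\nu}-(E_j-b)^2F_{n+1}F_{n+1+\nu}\big).$$
Separating Fourier modes and using Lemma 6, we see that all the functions $u_{j,a}^*\sigma_3u_{j,a'}$ are linearly independent on $B_0$.

Let $p=(p_j)_j$ range over tuples of Hermitian matrices of sizes $d_j+1$. By this independence, there is a real-linear map $p\mapsto\zeta_p\in C_c^\infty(B_0;\mathbb R)$ such that
$$\langle u_{j,a},2\zeta_p\sigma_3u_{j,a'}\rangle=(p_j)_{aa'}.\tag{23}$$
Put $\vartheta_p=(1-M_0)/2+\zeta_p$ and $W_p=2\vartheta_p\sigma_3$. For $p$ in a small closed ball, $0\le\vartheta_p\le1$.

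Set $\epsilon=e^{-3h}$, and let $\tilde\vartheta_p$ be a standard mollification of $\vartheta_p$ at scale $\sqrt\epsilon$. For each integer $l$ with $|l\epsilon|\le R+1$, attach to the half-plane $\{x_2<-h\}$ the tooth
$$\Big\{|x_1-l\epsilon|<\frac\epsilon2\big(\epsilon+(1-2\epsilon)\tilde\vartheta_p(l\epsilon,x_2)\big),\quad-h\le x_2<R+1\Big\}.$$
The teeth have disjoint closures. Near their roots and tips they have constant width $\epsilon^2$. Round those corners smoothly, independently of $p$, within discs of radius $\epsilon^2/4$. Call the resulting comb $T_{p,h}\subset Q_h$.

The boundary $\Gamma_{p,h}$ of $\{x_2<-h\}\cup T_{p,h}$ is a smooth simple curve that coincides with a line outside a compact set. In particular it is admissible. Oriented from left to right, it has the Dirac operator
$$H^{(h)}-W_{p,h},\qquad W_{p,h}=2\cdot1_{T_{p,h}}\sigma_3.$$

The combs have three properties:

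- For fixed $h$, the map $p\mapsto1_{T_{p,h}}$ is continuous into $L^2$.
- The area outside $Q$ satisfies $|T_{p,h}\setminus Q|\le Che^{-3h}$.
- If $h\to\infty$ and $p_h\to p$, then $1_{T_{p_h,h}}\to\vartheta_p$ weak-\* in $L^\infty$.

The last holds because, away from the rounded corners, the comb occupies the fraction $\tilde\vartheta_p+O(\sqrt\epsilon)$ of each horizontal period.

Restriction $\mathcal H\to L^2(Q)$ is compact, and $\mathcal H\subset L^4$. Use the first fact inside $Q$ and the second outside $Q$. It follows that $W_{p_h,h}\to W_p$ in norm as maps $\mathcal H\to\mathcal H'$, and that $W_p$ is compact. With (21), we obtain
$$G_h(E_h)W_{p_h,h}\to(D-E)^{-1}W_p\quad\text{in norm on }\mathcal H\tag{24}$$
whenever $p_h\to p$ and $E_h\to E\in(-1,1)$.

### 6.3 Existence of the eigenvalues

Define $\Phi_j:\mathbb C^{d_j+1}\to L^2$ by $\Phi_j\xi=1_{B_R}\sum_a\xi_au_{j,a}$. For symmetric maps $G:\mathcal H'\to\mathcal H$ and $W:\mathcal H\to\mathcal H'$, put
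$$\tilde W=W-\Phi_j\Phi_j^*,\qquad U_j=(1-G\tilde W)^{-1}G\Phi_j,\qquad\Lambda_j(G,W)=\Phi_j^*U_j,$$
whenever the inverse exists.

The matrix $\Lambda_j$ is Hermitian. Indeed, with $X=\tilde WU_j+\Phi_j$ we have $U_j=GX$ and $\Lambda_j=X^*GX-U_j^*\tilde WU_j$. If $\Lambda_j=I$, then $U_j$ is injective and $U_j=GWU_j$.

Take first $G=(D-E_j)^{-1}$ and $W=W_0$. Then $G\tilde W$ is compact. An element of $\ker(1-G\tilde W)$ satisfies $(H_{M_0}-E_j+\Phi_j\Phi_j^*)u=0$. Pairing with the $u_{j,a}$ gives $\Phi_j^*u=0$. So $u$ is an eigenfunction annihilated by $\Phi_j^*$, and $u=0$.

The inverse therefore exists, and $U_j\xi=\sum_a\xi_au_{j,a}$. The resolvent identity and (23) give
$$\Lambda_j\big((D-E_j)^{-1},W_p\big)=I+p_j+O(|p|^2).$$

By (21) and (24), the matrices $\Lambda_{j,h}(p)=\Lambda_j(G_h(E_j),W_{p,h})$ are defined for small $p$ and large $h$. They are continuous in $p$, and
$$\big(\Lambda_{j,h}(p)-I\big)_j=p+O(|p|^2)+o(1),$$
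where $o(1)$ is uniform in $p$ as $h\to\infty$.

Fix any sufficiently small closed ball about $0$. For large $h$, the map $p\mapsto p-(\Lambda_{j,h}(p)-I)_j$ sends this ball into itself. Brouwer's theorem thus provides $p_h\to0$ with $\Lambda_{j,h}(p_h)=I$ for all $j$.

Write $T_h=T_{p_h,h}$, $W^h=W_{p_h,h}$ and $\mathbf H_h=H^{(h)}-W^h$. The equation $u=G_h(E_j)W^hu$ has $d_j+1$ independent solutions. Imposing the single condition $\int\psi_{E_j}^*W^hu=0$ and using (22), we get
$$\dim\ker(\mathbf H_h-E_j)\ge d_j\qquad(1\le j\le J).\tag{25}$$

### 6.4 There are no other eigenvalues

**Eigenvalues cannot approach $1$.** Suppose that, along a sequence $h\to\infty$, we have $\mathbf H_hu_h=E_hu_h$ with $u_h\ne0$, $E_h<1$ and $E_h\to1$. Put $f_h=W^hu_h$. By (22), $f_h\ne0$. Normalize by $\|u_h\|_{L^2(T_h)}=1$, so that $\|f_h\|=2$.

We have $\Pi_hu_h=\mathcal J_h\chi\mathcal E_{E_h}\chi\mathcal J_h^*f_h$, which is bounded in $H^1$. The function $v_h=(1-\Pi_h)u_h$ satisfies $H^{(h)}v_h=E_hv_h+(1-\Pi_h)f_h$. By (20),
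$$\tfrac16\|\nabla v_h\|^2\le\|f_h\|^2+2|\langle v_h,f_h\rangle|\le4+4\|v_h\|_{L^2(T_h)}\le C.$$
Hence $\|\nabla u_h\|\le C$.

Since $|T_h\cap Q|\to\int\vartheta_0>0$, Poincaré's inequality bounds $u_h$ in $H^1(Q)$, and then in $H^1$ of every fixed disc. Integration along vertical lines and Sobolev's inequality give $\|u_h\|_{L^4(Q_h)}\le Ch$. Therefore
$$\|u_h\|_{L^2(T_h\setminus Q)}\le Ch\,(he^{-3h})^{1/4}\to0,$$
and $\|u_h\|_{L^2(Q)}\ge1-o(1)$.

A subsequence converges in $L^2_{\rm loc}$ to some $u\ne0$ with $\nabla u\in L^2$. By weak-\* convergence of $W^h$, it solves $H_{M_0}u=u$. This contradicts property 3 of Proposition 7.

**Limits of eigenfunctions do not radiate.** Now suppose $\mathbf H_hu_h=E_hu_h$, $\|u_h\|=1$ and $E_h\to E\in[0,1)$. The $u_h$ are bounded in $H^1$. By (22) and (24),
$$u_h=(D-E)^{-1}W_0u_h+o(1)\quad\text{in }\mathcal H.$$
The operator on the right is compact. So a subsequence converges strongly in $L^2$ to some $u\in\ker(H_{M_0}-E)$.

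By (22), $\int\psi_{E_h}^*W^hu_h=0$. The part of this integral over $T_h\setminus Q$ is at most $Ce^h(he^{-3h})^{1/2}$, which tends to zero. The part over $Q$ tends to $\int\psi_E^*W_0u$. Hence $u\in\mathcal Z(E)$.

**Conclusion.** Suppose that, for a sequence $h\to\infty$, the operator $\mathbf H_h$ had $1+\sum_jd_j$ orthonormal eigenfunctions with eigenvalues in $(0,1)$. By the two preceding steps, a subsequence would converge to an orthonormal family of that size in $\bigoplus_{0\le E<1}\mathcal Z(E)$. By Lemma 8, this space has dimension only $\sum_jd_j$.

So for large $h$, equality holds in (25), and $\mathbf H_h$ has no other eigenvalue in $(0,1)$. Lemma 3 determines the multiplicities in $(-1,0]$. The curve $\Gamma_{p_h,h}$ therefore has exactly the prescribed function $d$. ∎

## References

1. G. Bal, J. Hoskins, S. Quinn, M. Rachh, *Integral formulation of Dirac singular waveguides*, Pure Appl. Anal. 8 (2026), 331–365. Statements are quoted from arXiv:2312.16701.
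2. B. Chen, G. Bal, *Scattering theory of topologically protected edge transport*, arXiv:2307.13540.
3. A. Drouot, *Reflectionless edge states in Dirac models of topological insulators*, arXiv:2609.16949.
4. M. Holzmann, V. Lotoreichik, M. Vogel, *On the discrete spectrum of Dirac operators with Lorentz-scalar δ-shell interactions supported on unbounded curves*, arXiv:2608.30651.
5. H. Friedrich, D. Wintgen, *Interfering resonances and bound states in the continuum*, Phys. Rev. A 32 (1985), 3231–3242.
6. Y. Colin de Verdière, *Sur une hypothèse de transversalité d'Arnold*, Comment. Math. Helv. 63 (1988), 184–193.
7. G. Cardone, T. Durante, S. A. Nazarov, *Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation*, arXiv:1512.06891.
8. J. Zhou, W. Lu, Y. Y. Lu, *Existence of Friedrich–Wintgen bound states in the continuum: cavity with a thin waveguide opening*, arXiv:2505.12297.
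9. S. C. Park, *Massive scaling limit of the Ising model: subcritical analysis and isomonodromy*, arXiv:1811.06636.
10. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
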